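\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zen}{\mathrm{Z}_\theta}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\chr}{\mathrm{char}}

\begin{document}

\title[Normal subgroups of absolute Galois groups]
{Finitely generated normal subgroups\\ of absolute Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
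Let $N$ be a finitely generated closed normal subgroup of the absolute Galois group $G_K$ of an arbitrary field $K$. We prove that if a prime $p$ divides the order of $N$, and $p^\infty$ divides its index, then $K$ carries a henselian valuation which is tamely branching at $p$. For maximal pro-$p$ Galois groups we show that a finitely generated normal subgroup becomes trivial or open modulo a canonical abelian normal subgroup. As an application, the absolute Galois group of every field admitting a discrete valuation of positive residue characteristic is elastic in the sense of S.~Mochizuki. This covers all generalized sub-$p$-adic fields.
\end{abstract}

\maketitle

\section{Introduction}

For a profinite group $G$ and a prime $p$, we write $d(G)$ for the least number of topological generators of $G$, and $G(p)$ for its maximal pro-$p$ quotient. All subgroups are understood to be closed, and orders and indices are supernatural numbers. We call $G$ {\sl $p$-small} if $H^1(U,\F_p)$ is finite for every open subgroup $U$ of $G$. A finitely generated profinite group is $p$-small for every $p$. For a field $K$ with separable closure $\bar K$ we put $G_K=\Gal(\bar K/K)$. A valuation $v$ of $K$ has ring $\caO_v$, maximal ideal $\mm_v$, value group $vK$ and residue field $Kv$.

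By a classical theorem of O.~Schreier, a non-trivial finitely generated normal subgroup of a free group has finite index. The same is true in free pro-$p$ groups (cf. \cite[\S8.6]{RZ}). Following S.~Mochizuki \cite{Mo2}, a profinite group is {\sl elastic} if every finitely generated normal subgroup of an open subgroup is trivial or open. This property is used in anabelian geometry to separate the geometric fundamental group from the Galois group of the base field.

We consider the problem of deciding for which fields Schreier's theorem can fail in $G_K$. It cannot fail for Hilbertian fields (cf. \cite[Prop.~16.11.6]{FJ}), nor for $p$-adic local fields (cf. \cite[Thm.~1.7]{Mo2}). A.~Minamide and S.~Tsujimura \cite{MT} extended the latter result to henselian discretely valued fields of positive residue characteristic. On the other hand, it fails for $\Q(\!(t)\!)$, because of the inertia group. To our knowledge, no criterion valid for arbitrary fields has been available.

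Such a criterion does exist for {\sl abelian} normal subgroups, through the work of A.J.~Engler, J.B.~Nogueira and J.~Koenigsmann (cf. \cite{EN,EK,Ko}). A valuation $v$ of $K$ is {\sl tamely branching at $p$} if $\chr(Kv)\neq p$, if $vK\neq p\cdot vK$, and if, in case $|vK:p\cdot vK|=p$, the order of $G_{Kv}$ is divisible by $p^2$. Henselian valuations of this kind are detected by abelian normal subgroups of a Sylow pro-$p$ subgroup of $G_K$ (see Fact~\ref{fact:Ko}). Our main result says that they also account for the finitely generated normal subgroups.

\begin{thm}\label{thmA}
Let $K$ be a field, let $p$ be a prime, and let $N$ be a $p$-small normal subgroup of $G_K$. Suppose that $p$ divides $|N|$ and that $p^\infty$ divides $|G_K:N|$. Then $K$ admits a henselian valuation which is tamely branching at $p$.
\end{thm}

Thus, if $K$ has no non-trivial henselian valuation, Schreier's theorem holds in $G_K$ one prime at a time. The order and the index have to be compared at the same prime, as one sees from $\Z_p\subseteq\hat\Z=G_{\F_q}$. One also obtains a new Galois-theoretic characterization of henselianity.

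\begin{cor}\label{corA}
A field $K$ admits a henselian valuation which is tamely branching at $p$ if, and only if, a Sylow pro-$p$ subgroup of $G_K$ has a non-trivial finitely generated normal subgroup of infinite index.
\end{cor}

For maximal pro-$p$ Galois groups one can be more precise. Consider a field $F$ such that
\begin{equation}\label{eq:roots}
F\text{ contains a root of unity of order $p$, and $\sqrt{-1}\in F$ if $p=2$.}
\end{equation}
Let $\theta\colon G_F(p)\to\Z_p^\times$ be the cyclotomic character. For a subgroup $H$ of $G_F(p)$ we use the {\sl $\theta$-center} of \cite{QW},
\[
\Zen(H)=\{\,x\in H\cap\ker(\theta)\mid hxh^{-1}=x^{\theta(h)}\text{ for all }h\in H\,\}.
\]
This is an abelian group, and each of its subgroups is normal in $H$.

\begin{thm}\label{thmB}
Let $F$ be a field satisfying \eqref{eq:roots}, and let $N$ be a finitely generated normal subgroup of $G=G_F(p)$. Then $N\subseteq\Zen(G)$, or $N\cdot\Zen(G)$ is open in $G$.
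\end{thm}

No finiteness condition is imposed on $G$. The essential outside input is the elementary type conjecture of I.~Efrat, proved in the recent preprint \cite{Ps} by P.~Pstr\k{a}gowski, which we apply to the finitely generated subgroups of $G$. To pass from Theorem~\ref{thmB} to Theorem~\ref{thmA} a further argument is needed, since the Sylow subgroups of a finitely generated profinite group need not be finitely generated. We produce one valuation on each member of a cofinal family of finite Galois extensions, and we show that these valuations have a non-trivial limit.

A field is {\sl generalized sub-$\ell$-adic} if it embeds into a finitely generated extension of the fraction field of the Witt vectors of $\bar\F_\ell$. For these fields the open subgroups of $G_K$ are known to have trivial center (cf. \cite{Mo1}). They need be neither Hilbertian nor henselian, and their elasticity seems to have remained open, even for subfields of $\Q_\ell$. The next theorem settles this, and removes the henselianity assumption from the elasticity theorem of \cite{MT}.

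\begin{thm}\label{thmC}
Let $K$ be a field admitting a valuation with value group $\Z$ and positive residue characteristic. Then $G_K$ is elastic. In particular, the absolute Galois group of every generalized sub-$\ell$-adic field is elastic.
\end{thm}

{\small
Theorem~\ref{thmB} is proved in \S\ref{s:prop}, and it is restated in terms of valuations in \S\ref{s:val}. In \S\ref{s:abs} we deduce Theorem~\ref{thmA} and Corollary~\ref{corA}, together with a consequence for normalizers in $G_{\Q}$. Theorem~\ref{thmC} and the limits of these results are the subject of \S\ref{s:disc}.}

\section{Maximal pro-$p$ Galois groups}\label{s:prop}

\subsection{Growth of the number of generators}

We call a finitely generated pro-$p$ group $H$ {\sl expanding} if
\[
d(U)>|H:U|\qquad\text{for every open subgroup $U$ of $H$.}
\]
Open subgroups of an expanding group are expanding.

\begin{fact}\label{fact:exp}
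Demu\v skin groups of rank at least $3$ are expanding. So is the free pro-$p$ product of two infinite finitely generated pro-$p$ groups.
\end{fact}

\begin{proof}
In the first case $d(U)-2=|H:U|\cdot(d(H)-2)$ (cf. \cite[Thm.~3.9.15]{NSW}). Let $H=A\amalg B$, and put $s=|U\backslash H/A|+|U\backslash H/B|$. By the Kurosh theorem (cf. \cite[Thm.~9.1.9]{RZ}), $U$ is the free product of a free pro-$p$ group of rank $1+|H:U|-s$ and of $s$ groups, each open in a conjugate of $A$ or $B$. These $s$ groups are non-trivial, so $d(U)\geq 1+|H:U|$.
\end{proof}

The proof of the following lemma is the usual argument for the vanishing of the rank gradient (cf. \cite{AN}).

\begin{lem}\label{lem:exp}
Let $H$ be expanding and torsion free, and let $N\neq\{1\}$ be a finitely generated normal subgroup. Then $|H:N|<d(N)$. In particular, $N$ is not procyclic.
\end{lem}

\begin{proof}
It suffices to show that $N$ is open. For an open normal subgroup $U$ of $H$ put $a=|H:UN|$ and $b=|N:N\cap U|$. Schreier's inequality gives
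\[
ab=|H:U|<d(U)\leq d(UN/N)+d(N\cap U)\leq a\cdot d(H)+b\cdot d(N).
\]
The group $N$ is infinite. If $H/N$ were infinite as well, we could choose $U$ with $a\geq2d(N)$ and $b\geq 2d(H)$, contradicting the inequality.
\end{proof}

\subsection{Finitely generated subgroups}

Let $F$ satisfy \eqref{eq:roots}. Then $G_F(p)$ is torsion free (cf. \cite{Be}). The image of $\theta$ is torsion free too, as it lies in $1+p\Z_p$, and in $1+4\Z_2$ if $p=2$. Every subgroup of $G_F(p)$ equals $G_E(p)$ for its fixed field $E$, and $E$ again satisfies \eqref{eq:roots}.

We use the following theorem (cf. \cite[Def.~1.2 and Thm.~1.3]{Ps}).

\begin{thm}[Pstr\k{a}gowski]\label{thm:ETC}
Let $E$ be a field containing a root of unity of order $p$, such that $G_E(p)$ is finitely generated. Then $(G_E(p),\theta)$ is obtained from
\begin{itemize}
\item[(a)] the trivial group, the group $\Z_p$, the group of order $2$ if $p=2$, and
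\item[(b)] the groups $G_k(p)$, with $k$ a finite extension of $\Q_p(\zeta_p)$,
\end{itemize}
by finitely many free pro-$p$ products and semi-direct products $H\mapsto\Z_p\rtimes H$. In the latter, $H$ acts on $\Z_p$ through $\theta$, and $\theta$ is extended trivially to $\Z_p$.
\end{thm}

The groups in (b) are Demu\v skin groups of rank $|k:\Q_p|+2\geq3$.

\begin{prop}\label{prop:fg}
Let $F$ satisfy \eqref{eq:roots}, let $H$ be a finitely generated subgroup of $G_F(p)$, and put $\bar H=H/\Zen(H)$. Then $\Zen(H)$ is finitely generated, and either
\begin{itemize}
\item[(i)] $\bar H$ is expanding and torsion free; or
\item[(ii)] $\theta$ induces an injection $\bar H\to\Z_p^\times$.
\end{itemize}
\end{prop}

\begin{proof}
As $H$ is torsion free, Theorem~\ref{thm:ETC} gives $H=A\rtimes H_0$ with $A\simeq\Z_p^r$ contained in $\Zen(H)$. Here $H_0$ is trivial, or isomorphic to $\Z_p$, or one of the groups in Fact~\ref{fact:exp}. In the last case $\Zen(H_0)=\{1\}$ by Lemma~\ref{lem:exp}. Hence $\Zen(H)=A$, and (i) holds.

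In the other cases $\theta\vert_{H_0}$ is injective or trivial, because its image is torsion free. If it is injective, then $\Zen(H)=A=H\cap\ker(\theta)$. If it is trivial, then $H$ is abelian and $\Zen(H)=H$. Both possibilities give (ii).
\end{proof}

\subsection{Normal subgroups}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that $N\not\subseteq\Zen(G)$. Then there is a finitely generated subgroup $H_1\supseteq N$ with $N\not\subseteq\Zen(H_1)$. Let $\caH$ be the directed set of all finitely generated subgroups of $G$ containing $H_1$. Put $c=d(N)$ if $\theta(N)=\{1\}$, and
\[
c=\max\{\,d(N),\ |\Z_p^\times:\theta(N)|\,\}<\infty
\]
otherwise. For $H\in\caH$ the image of $N$ in $\bar H$ is non-trivial. It has index at most $c$: in case (i) of Proposition~\ref{prop:fg} this follows from Lemma~\ref{lem:exp}, and in case (ii) the index is $|\theta(H):\theta(N)|$. Thus
\begin{equation}\label{eq:index}
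|H:N\cdot\Zen(H)|\leq c\qquad\text{for all }H\in\caH.
\end{equation}

We claim that $\Zen(H)\subseteq\Zen(H')$ whenever $H\subseteq H'$ belong to $\caH$. The image $Y$ of $H$ in $\bar H'$ is open, by \eqref{eq:index} applied to $H'$. Let $\bar z\in Y$ be the image of an element of $\Zen(H)$. Then $\theta(\bar z)=1$, and $\bar z$ generates a normal subgroup of $Y$. If $H'$ is as in (i), then $Y$ is expanding and torsion free, and $\bar z=1$ by Lemma~\ref{lem:exp}. If $H'$ is as in (ii), then $\bar z=1$ because $\theta(\bar z)=1$. This proves the claim.

Every finite subset of $G$ lies in a member of $\caH$. So the claim yields $\Zen(H)\subseteq\Zen(G)$ for all $H\in\caH$. By \eqref{eq:index}, no finite subset of $G$ meets more than $c$ cosets of $N\cdot\Zen(G)$. Hence this subgroup has index at most $c$.
\end{proof}

\section{$p$-henselian valuations}\label{s:val}

In this section $F$ is a field satisfying \eqref{eq:roots}.

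\subsection{Inertia groups}

A valuation of $F$ is {\sl $p$-henselian} if it has a unique prolongation to the maximal Galois pro-$p$ extension of $F$. For brevity we call it {\sl tame} if it is $p$-henselian and its residue characteristic is not $p$. The trivial valuation is tame. The following properties are standard (cf. \cite[\S1]{Wa}, \cite{EK} and \cite{Ef}).

\begin{fact}\label{fact:val}
Let $v$ be a valuation of $F$ with $\chr(Fv)\neq p$.
\begin{itemize}
\item[(a)] The valuation $v$ is tame if, and only if, $1+\mm_v\subseteq (F^\times)^p$.
\item[(b)] If $v$ is tame, its inertia group $I_v\subseteq G_F(p)$ lies in $\Zen(G_F(p))$, and $G_F(p)/I_v\simeq G_{Fv}(p)$. In particular, this quotient is torsion free.
\item[(c)] If $v$ is tame, the Kummer pairing identifies $I_v/I_v^p$ with $\Hom(vF,\mu_p)$.
\item[(d)] If $v$ is tame, so is its coarsening $w$ by a convex subgroup $\Delta$ of $vF$. One has $I_w\subseteq I_v$, with equality if $\Delta$ is $p$-divisible.
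\end{itemize}
\end{fact}

The next result is due to Engler and Koenigsmann \cite{EK} for $p$ odd, and to Engler and Nogueira \cite{EN} for $p=2$.

\begin{fact}\label{fact:EK}
If $G_F(p)$ is not procyclic and has a non-trivial abelian normal subgroup, then $F$ has a tame valuation whose value group is not $p$-divisible.
\end{fact}

\subsection{Reduced valuations}

We call a tame valuation {\sl reduced} if its value group has no non-zero $p$-divisible convex subgroup. Dividing by the largest $p$-divisible convex subgroup, one sees that every tame valuation has a reduced coarsening with the same inertia group. The next lemma is a form of F.K.~Schmidt's theorem.

\begin{lem}\label{lem:chain}
The rings of the reduced valuations of $F$ are totally ordered by inclusion.
\end{lem}

\begin{proof}
Suppose that $v_1$ and $v_2$ are reduced and incomparable, and let $\caO$ be the valuation ring generated by $\caO_{v_1}$ and $\caO_{v_2}$. The valuations induced by $v_1$ and $v_2$ on the residue field of $\caO$ are non-trivial and independent. The approximation theorem and Fact~\ref{fact:val}(a) give
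\[
\caO^\times=(1+\mm_{v_1})(1+\mm_{v_2})\subseteq(F^\times)^p .
\]
So $v_1(\caO^\times)$ is a non-zero $p$-divisible convex subgroup of $v_1F$, a contradiction.
\end{proof}

\begin{prop}\label{prop:val}
There is a reduced valuation $w$ of $F$ with the following property: if $N$ is a finitely generated normal subgroup of $G_F(p)$, then $N\subseteq I_w$, or $N\cdot I_w$ is open in $G_F(p)$.
\end{prop}

\begin{proof}
By Fact~\ref{fact:val}(a), the intersection of a chain of rings of tame valuations is the ring of a tame valuation. Zorn's lemma yields a tame valuation $v$ with $\caO_v$ minimal. By Fact~\ref{fact:val}(a) again, the composite of $v$ with a tame valuation of $Fv$ is tame. Hence $Fv$ has no non-trivial tame valuation.

The field $Fv$ satisfies \eqref{eq:roots}. By Fact~\ref{fact:EK}, the group $G_{Fv}(p)$ is procyclic or has trivial $\theta$-center. In both cases the image of $N$ in $G_{Fv}(p)$ is trivial or open; in the second case this is Theorem~\ref{thmB}. Now let $w$ be a reduced coarsening of $v$ with $I_w=I_v$.
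\end{proof}

\section{Absolute Galois groups}\label{s:abs}

\subsection{Passing to the limit}

The following proposition is the main step towards Theorem~\ref{thmA}.

\begin{prop}\label{prop:limit}
Let $F$ satisfy \eqref{eq:roots}, and let $N$ be a normal subgroup of $G=G_F$ such that
\begin{itemize}
\item[(i)] $G/N$ is an infinite pro-$p$ group;
\item[(ii)] $U(p)$ is finitely generated and infinite for every open subgroup $U$ of $N$.
\end{itemize}
Then $F$ has a henselian valuation $v$ with $\chr(Fv)\neq p$ and $vF\neq p\cdot vF$.
\end{prop}

\begin{proof}
Let $V$ be an open normal subgroup of $G$, with fixed field $F_V$. By (i), the sequence
\begin{equation}\label{eq:ses}
\{1\}\longrightarrow (N\cap V)(p)\longrightarrow V(p)\longrightarrow VN/N\longrightarrow\{1\}
\end{equation}
is exact. So $N_V=(N\cap V)(p)$ is an infinite, finitely generated, normal subgroup of infinite index in $V(p)=G_{F_V}(p)$. We write $\bar N=N(p)\subseteq G(p)$. Let $w_V$ be a valuation of $F_V$ as in Proposition~\ref{prop:val}, and let $v_V$ be its restriction to $F$.

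\smallskip\noindent
{\sl Step 1: $v_V$ is reduced, and $w_V$ is its only prolongation to $F_V$.}
The prolongations of $v_V$ to $F_V$ are the conjugates of $w_V$ under $G/V$. They are reduced, hence comparable by Lemma~\ref{lem:chain}. Distinct prolongations to an algebraic extension are incomparable, so there is only one. The maximal pro-$p$ extension of $F$ is contained in that of $F_V$, and therefore $v_V$ is tame.

Let $\Delta$ be a $p$-divisible convex subgroup of $v_VF$, and let $\Delta'$ be its convex hull in $w_VF_V$. The group $\Delta'/\Delta$ is finite. It has no $p$-torsion, as $\Delta$ is $p$-divisible and $\Delta'$ is torsion free. Hence $\Delta'$ is $p$-divisible, and so it is zero. Thus $v_V$ is reduced.

\smallskip\noindent
{\sl Step 2: the inertia groups do not shrink to the trivial group.}
Put $I_V=I_{v_V}\subseteq G(p)$. These groups form a chain, by Step~1 and Lemma~\ref{lem:chain}. The homomorphism $V(p)\to G(p)$ has open image. It maps $I_{w_V}$ into $I_V$, and it maps $N_V$ onto an open subgroup of $\bar N$. Since $G(p)/I_V$ is torsion free, the choice of $w_V$ shows that
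\begin{equation}\label{eq:alt}
\bar N\subseteq I_V,\qquad\text{or}\qquad \bar N\cdot I_V\text{ is open in }G(p).
\end{equation}
One of these alternatives holds for all $V$ in a cofinal family $\caV$ of open normal subgroups of $G$. Put $I=\bigcap_{V\in\caV}I_V$, fix $V_1\in\caV$, and put $J=I_{V_1}$. We show that $I\neq\{1\}$.

This is clear for the first alternative, so assume the second. Let $V\in\caV$ satisfy $I_V\subseteq J$. The abelian pro-$p$ group $J/I_V$ is torsion free, and it has the open subgroup
\[
(J\cap \bar N I_V)/I_V=(J\cap\bar N)I_V/I_V .
\]
Now $J\cap\bar N$ lies in $\Zen(\bar N)$, which is finitely generated by Proposition~\ref{prop:fg}. Hence $J/I_V$ is a free $\Z_p$-module of rank at most $d(\Zen(\bar N))$. Choose $V$ for which this rank is maximal. A surjection between free $\Z_p$-modules of equal finite rank is injective, so $I_V$ is the least member of the chain $(I_{V'})_{V'\in\caV}$. Thus $I=I_V$. This group is non-trivial, because $\bar NI_V$ is open while $\bar N$ is not.

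\smallskip\noindent
{\sl Step 3: the limit valuation.}
In both cases $J/I$ is torsion free. If $I$ were contained in $J^p$, we would get $I=I^p$, and so $I=\{1\}$. Hence $I\not\subseteq J^p$. By Fact~\ref{fact:val}(c) there is $a\in F^\times$ whose Kummer character modulo $p$ is non-trivial on $I$. It is then non-trivial on each $I_V$ with $V\in\caV$, which means that
\begin{equation}\label{eq:a}
v_V(a)\notin p\cdot v_VF\qquad\text{for all }V\in\caV.
\end{equation}
The rings $\caO_{v_V}$, $V\in\caV$, form a chain. Let $v$ be the valuation whose ring is their union. Then $p\in\caO_v^\times$. Every unit of $\caO_v$ is a unit of some $\caO_{v_V}$, so \eqref{eq:a} gives $v(a)\notin p\cdot vF$.

Finally, let $V\in\caV$. By Step~1, the integral closure of $\caO_{v_V}$ in $F_V$ is the valuation ring $\caO_{w_V}$. The integral closure of $\caO_v$ in $F_V$ contains it, and is therefore a valuation ring too. So $v$ has only one prolongation to $F_V$. The fields $F_V$, $V\in\caV$, exhaust $\bar F$, and hence $v$ is henselian.
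\end{proof}

\subsection{Sylow subgroups}

To return to the original field we use Koenigsmann's theorem (cf. \cite{Ko} and \cite[Thm.~5.4.3]{EP}).

\begin{fact}\label{fact:Ko}
Let $K$ be a field, and let $P$ be a Sylow pro-$p$ subgroup of $G_K$. Then $K$ admits a henselian valuation which is tamely branching at $p$ if, and only if, $P$ has a non-trivial abelian normal subgroup and is neither procyclic nor isomorphic to $\Z_2\rtimes\Z/2\Z$.
\end{fact}

We also recall that, by the Artin--Schreier theory, a non-trivial finite subgroup of an absolute Galois group has order $2$ and is its own normalizer. So a non-trivial normal subgroup of an infinite absolute Galois group is infinite.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $P$ be a Sylow pro-$p$ subgroup of $G_K$. Then $P\cap N$ is non-trivial, normal and of infinite index in $P$. It is infinite by the preceding remark. So $P$ is neither procyclic nor isomorphic to $\Z_2\rtimes\Z/2\Z$. By Fact~\ref{fact:Ko}, it remains to find a non-trivial abelian normal subgroup of $P$.

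If $\chr(K)\neq p$, let $G_1$ be an open normal subgroup of $NP$ whose fixed field satisfies \eqref{eq:roots}. If $\chr(K)=p$, put $G_1=NP$. As $p$ divides $|N\cap G_1|$, some open subgroup $U_1$ of $N\cap G_1$ has a quotient of order $p$. The group $U_1(p)$ is torsion free; in characteristic $p$ it is even a free pro-$p$ group (cf. \cite[\S VI.1]{NSW}). Hence $U_1(p)$ is infinite, and so is $U(p)$ for every open subgroup $U$ of $U_1$.

Choose an open normal subgroup $G$ of $NP$ with $G\subseteq G_1$ and $N\cap G\subseteq U_1$, and let $F$ be its fixed field. Since $N$ is $p$-small, the subgroup $N\cap G$ of $G$ satisfies conditions (i) and (ii) of Proposition~\ref{prop:limit}.

If $\chr(K)=p$, then $G(p)$ is a free pro-$p$ group. As in \eqref{eq:ses}, it has a non-trivial finitely generated normal subgroup of infinite index. This is impossible (cf. \cite[\S8.6]{RZ}). So $\chr(K)\neq p$, and Proposition~\ref{prop:limit} provides a henselian valuation $v$ of $F$.

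The group $P_0=P\cap G$ is a Sylow pro-$p$ subgroup of $G$, and it is normal in $P$. Its fixed field has degree prime to $p$ over $F$. So the prolongation $v_0$ of $v$ to this field is tame, and its value group is not $p$-divisible. By Fact~\ref{fact:val},
\[
\{1\}\neq I_{v_0}\subseteq\Zen(P_0).
\]
The cyclotomic character is invariant under conjugation by $P$. Hence the abelian group $\Zen(P_0)$ is normal in $P$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
Let $P$ be a Sylow pro-$p$ subgroup of $G_K$. If $P$ has a subgroup as in the statement, Theorem~\ref{thmA} applies to the fixed field of $P$. Then $P$ satisfies the condition in Fact~\ref{fact:Ko}, and $K$ has the desired valuation.

Conversely, let $v$ be henselian and tamely branching at $p$. The inertia subgroup $I$ of $P$ is a free abelian pro-$p$ group with $I/I^p$ dual to $vK/p\cdot vK$, and $P$ acts on it by scalars. Moreover, $P/I$ is a Sylow pro-$p$ subgroup of $G_{Kv}$. Any $x\in I\smallsetminus\{1\}$ generates a normal subgroup of $P$. Its index is infinite, since either $I$ has rank at least $2$, or $p^2$ divides $|P/I|$, in which case $P/I$ is infinite.
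\end{proof}

\subsection{Normalizers}

Since $K$ is arbitrary in Theorem~\ref{thmA}, one may apply it to the fixed field of a normalizer. For instance, one gets the following.

\begin{cor}
Let $H$ be a finitely generated subgroup of $G_{\Q}$, and let $\tilde H$ be its normalizer. Suppose that $p$ divides $|H|$ and that $p^\infty$ divides $|\tilde H:H|$. Then $\tilde H$ is contained in a decomposition group above a prime $\ell\neq p$.
\end{cor}

\begin{proof}
By Theorem~\ref{thmA}, the fixed field of $\tilde H$ has a non-trivial henselian valuation of residue characteristic different from $p$. Its prolongation to $\bar\Q$ is fixed by $\tilde H$, and it lies above a prime $\ell\neq p$.
\end{proof}

\section{Discretely valued fields}\label{s:disc}

From now on $v$ is a valuation of a field $K$ with $vK\simeq\Z$ and $\chr(Kv)=\ell>0$. In characteristic $\ell$ we write $\wp(x)=x^\ell-x$.

\begin{fact}\label{fact:schmidt}
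If $K$ has a non-trivial henselian valuation $w$, then $v$ is a coarsening of $w$. In particular, $v$ is henselian and $\chr(Kw)=\ell$.
\end{fact}

\begin{proof}
As $v$ has rank one, it would otherwise be independent of $w$. The henselization of $(K,v)$ would then carry two independent henselian valuations. By F.K.~Schmidt's theorem (cf. \cite[Thm.~4.4.1]{EP}) it would be separably closed, although its value group is $\Z$.
\end{proof}

\subsection{The henselian case}

For finitely generated $N$ the next proposition is contained in \cite{MT}. We need it for $\ell$-small subgroups.

\begin{prop}\label{prop:hens}
Suppose that $v$ is henselian, and let $N\neq\{1\}$ be an $\ell$-small normal subgroup of $G_K$. Then $\chr(K)=0$, and $N$ is open.
\end{prop}

\begin{proof}
The group $N$ is infinite. So, if $\chr(K)=0$, we may pass to $K(\zeta_\ell)$ and assume that $\zeta_\ell\in K$. Let $E/K$ be a finite Galois extension, with valuation ring $\caO$ and maximal ideal $\mm$. If $\chr(K)=0$, then
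\[
H^1(G_E,\F_\ell)\simeq E^\times/(E^\times)^\ell
\quad\text{and}\quad
(1+\mm)\cap(E^\times)^\ell\subseteq1+\mm^2 .
\]
If $\chr(K)=\ell$, then
\[
H^1(G_E,\F_\ell)\simeq E/\wp(E)
\quad\text{and}\quad
\mm^{-1}\cap\wp(E)\subseteq\caO .
\]
Hence the $\Gal(E/K)$-module $H^1(G_E,\F_\ell)$ has a subquotient $S$ isomorphic to $\mm/\mm^2$, respectively to $\mm^{-1}/\caO$.

We first show that $\ell$ divides $|N|$. Suppose not. Choose $E$ and $\sigma\in N$ such that $\sigma\vert_E$ has prime order $q$; then $q\neq\ell$. For $g\in G_E$ the commutator $[\sigma,g]$ lies in $N\cap G_E$, and every homomorphism $G_E\to\F_\ell$ vanishes on this group. So $\sigma$ acts trivially on $H^1(G_E,\F_\ell)$, and hence on $S$. This forces $\sigma(x)/x\in1+\mm$ for all $x\in E^\times$. Thus $\sigma\vert_E$ lies in the ramification group, which is an $\ell$-group, a contradiction.

By Fact~\ref{fact:schmidt}, no henselian valuation of $K$ is tamely branching at $\ell$. Theorem~\ref{thmA} now shows that $\ell^\infty$ does not divide $|G_K:N|$. Let $L$ be the fixed field of $N$. Replacing $K$ by a finite extension inside $L$, we may assume that $|L:K|$ is prime to $\ell$. For every finite subextension $E/K$ of $L/K$, restriction then embeds $H^1(G_E,\F_\ell)$ into the finite group $H^1(N,\F_\ell)$.

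If $\chr(K)=\ell$, the powers $\pi^{-j}$ of a uniformizer, with $j>0$ prime to $\ell$, are linearly independent in $K/\wp(K)$. So $\chr(K)=0$. The subquotient $S$ for $E=K$ shows that $Kv$ is finite. Hence the completion $\hat E$ of each $E$ is a finite extension of $\Q_\ell$ with $G_{\hat E}\simeq G_E$, and
\[
|E:K|\leq|\hat E:\Q_\ell|\leq\dim H^1(G_E,\F_\ell)\leq\dim H^1(N,\F_\ell).
\]
Therefore $L/K$ is finite.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $N\neq\{1\}$ be a finitely generated normal subgroup of an open subgroup of $G_K$. Then $N$ is infinite. Passing to a finite separable extension of $K$ and to an open subgroup of $N$, we may assume that $N$ is normal in $G_K$, and that $\zeta_\ell\in K$ if $\chr(K)=0$. Let $L$ be the fixed field of $N$. Prolong $v$ to $\bar K$, let $D\subseteq G_K$ be the decomposition group, and put $M=D\cap N$. The fixed field of $D$ is the henselization $K^h$ of $K$.

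Suppose that $M=\{1\}$, so that $D$ embeds into $G_K/N$. Eisenstein polynomials provide separable extensions of $K^h$ of every degree. Hence $p^\infty$ divides $|G_K:N|$ for every prime $p$. Applying Theorem~\ref{thmA} to a prime dividing $|N|$, we find a non-trivial henselian valuation of $K$. By Fact~\ref{fact:schmidt}, $v$ is henselian. Then $D=G_K$ and $M=N$, a contradiction. So $M\neq\{1\}$.

Next, $M$ is $\ell$-small. Indeed, an open subgroup of $M$ has the form $D\cap N_0$ with $N_0$ open in $N$. Its fixed field is the henselization $L_0^h$ of the fixed field $L_0$ of $N_0$. As the valuation has rank one, $L_0$ is dense in $L_0^h$. In characteristic $0$ the $\ell^{th}$ powers form an open subgroup of $(L_0^h)^\times$, and in characteristic $\ell$ the subgroup $\wp(L_0^h)$ is open in $L_0^h$. By Kummer theory, respectively Artin--Schreier theory, the restriction map
\[
H^1(N_0,\F_\ell)\longrightarrow H^1(D\cap N_0,\F_\ell)
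\]
is surjective. So its target is finite.

Proposition~\ref{prop:hens}, applied to $K^h$, shows that $\chr(K)=0$ and that $D/M$ is finite. Thus the decomposition groups of $v$ in $\Gal(L/K)$ are finite, and all prolongations of $v$ to $L$ are discrete. If $L/K$ were infinite, there would be infinitely many of them. The approximation theorem would then make
\[
H^1(N,\F_\ell)\simeq L^\times/(L^\times)^\ell
\]
infinite. Hence $N$ is open, and $G_K$ is elastic.

Finally, a discrete valuation of a field extends to a discrete valuation of every finitely generated extension, by means of Gauss valuations and finite prolongations. So a generalized sub-$\ell$-adic field lies in a discretely valued field of characteristic $0$ and residue characteristic $\ell$. The restricted valuation is non-zero on $\ell$, and therefore has value group isomorphic to $\Z$.
\end{proof}

\subsection{The remaining cases}

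\begin{rem}
Theorem~\ref{thmC} is false in residue characteristic $0$. The absolute Galois group of $\Q(\!(t)\!)$ has a normal subgroup isomorphic to $\hat\Z$, with quotient $G_{\Q}$.
\end{rem}

Let $K$ have no non-trivial henselian valuation, and let $N\neq\{1\}$ be a finitely generated normal subgroup of $G_K$. By Theorem~\ref{thmA}, every prime dividing $|N|$ occurs in $|G_K:N|$ with finite exponent. Finite fields show that the index may nevertheless be infinite. We have not classified the fields for which this happens.

\begin{ques}
Which fields without a non-trivial henselian valuation have an absolute Galois group that is not elastic?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AN}
M.~Ab\'ert and N.~Nikolov.
Rank gradient, cost of groups and the rank versus Heegaard genus problem.
{\em J. Eur. Math. Soc.}, 14:1657--1677, 2012.

\bibitem{Be}
E.~Becker.
Euklidische K\"orper und euklidische H\"ullen von K\"orpern.
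{\em J. Reine Angew. Math.}, 268/269:41--52, 1974.

\bibitem{Ef}
I.~Efrat.
{\em Valuations, orderings, and Milnor $K$-theory}.
American Mathematical Society, Providence, RI, 2006.

\bibitem{EK}
A.~J. Engler and J.~Koenigsmann.
Abelian subgroups of pro-$p$ Galois groups.
{\em Trans. Amer. Math. Soc.}, 350:2473--2485, 1998.

\bibitem{EN}
A.~J. Engler and J.~B. Nogueira.
Maximal abelian normal subgroups of Galois pro-$2$-groups.
{\em J. Algebra}, 166:481--505, 1994.

\bibitem{EP}
A.~J. Engler and A.~Prestel.
{\em Valued fields}.
Springer, Berlin, 2005.

\bibitem{FJ}
M.~Fried and M.~Jarden.
{\em Field arithmetic}.
Springer, Berlin, third edition, 2008.

\bibitem{Ko}
J.~Koenigsmann.
Encoding valuations in absolute Galois groups.
In {\em Valuation theory and its applications, Vol.~II}, Fields Inst. Commun. 33, pages 107--132. American Mathematical Society, 2003.

\bibitem{MT}
A.~Minamide and S.~Tsujimura.
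Anabelian group-theoretic properties of the absolute Galois groups of discrete valuation fields.
{\em J. Number Theory}, 239:298--334, 2022.

\bibitem{Mo1}
S.~Mochizuki.
Topics surrounding the anabelian geometry of hyperbolic curves.
In {\em Galois groups and fundamental groups}, MSRI Publ. 41, pages 119--165. Cambridge University Press, 2003.

\bibitem{Mo2}
S.~Mochizuki.
Topics in absolute anabelian geometry I: generalities.
{\em J. Math. Sci. Univ. Tokyo}, 19:139--242, 2012.

\bibitem{NSW}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
{\em Cohomology of number fields}.
Springer, Berlin, second edition, 2008.

\bibitem{Ps}
P.~Pstr\k{a}gowski.
The Elementary Type Conjecture is true.
Preprint, {\tt arXiv:2612.34634}, 2026.

\bibitem{QW}
C.~Quadrelli and Th.~S. Weigel.
Profinite groups with a cyclotomic $p$-orientation.
{\em Doc. Math.}, 25:1881--1916, 2020.

\bibitem{RZ}
L.~Ribes and P.~A. Zalesskii.
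{\em Profinite groups}.
Springer, Berlin, 2000.

\bibitem{Wa}
A.~R. Wadsworth.
$p$-Henselian fields: $K$-theory, Galois cohomology, and graded Witt rings.
{\em Pacific J. Math.}, 105:473--496, 1983.

\end{thebibliography}

\end{document}
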